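# One path decomposition gives all the approximation factors of Triple Proposal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Makino, Miyazaki and Yokoi determined the exact approximation factors of their algorithm Triple Proposal, which seeks a stable matching that satisfies lower quotas as far as possible. They use three different arguments for the marriage, uniform and general models. We give one short, self-contained proof of all these factors. It decomposes the difference between two stable matchings into paths and shows that every path that improves the score visits at least three hospitals. The proof also gives a new guarantee for arbitrary quotas.

## 1. The theorem and its history

### The problem

There are $n\ge1$ residents and a set $H$ of hospitals. Hospital $h$ has integer quotas $0\le \ell(h)\le u(h)\le n$. Preference lists may be incomplete and may contain ties, and acceptability is mutual. A resident prefers every acceptable hospital to being unmatched.

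A *matching* $M$ assigns each resident $r$ to at most one acceptable hospital $M(r)$, so that each hospital $h$ receives a set $M(h)$ of at most $u(h)$ residents. We call $|M(h)|$ the *load* of $h$, and say that $h$ is *full* if its load is $u(h)$. The number of matched residents is $|M|$.

An acceptable pair $(r,h)$ *blocks* $M$ if $r$ strictly prefers $h$ to her assignment, and $h$ either is not full or strictly prefers $r$ to some member of $M(h)$. A matching with no blocking pair is *stable*. The problem HRT-MSLQ asks for a stable matching of maximum *score*
$$s(M)=\sum_{h\in H}\min\Bigl\{1,\frac{|M(h)|}{\ell(h)}\Bigr\},$$
where a hospital with $\ell(h)=0$ contributes $1$.

Put $m=\lfloor n/2\rfloor$ and
$$\phi(1)=1,\qquad \phi(2)=\frac32,\qquad \phi(n)=\frac{1+m}{1+m/n}\quad(n\ge3).$$

The following is the main result of Makino, Miyazaki and Yokoi [1, Section 4 and the third row of Table 1]. Their algorithm is described in Section 2.

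**Theorem 1.** *Every run of Triple Proposal outputs a stable matching $M$. Every stable matching $N$ satisfies $s(N)\le\rho\,s(M)$, where*

1. *$\rho=3/2$ in the marriage model, in which all upper quotas are $1$;*
2. *$\rho=1+\theta/2$ in the uniform model, in which all hospitals have the same quotas $1\le\ell\le u$, and $\theta=u/\ell$;*
3. *$\rho=\phi(n)$ in general.*

*Each factor is attained by some instance and run, for all $\ell,u$ in part 2 and all $n$ in part 3. This remains true when the residents' lists must be restrictions of one master list.*

### Previous proofs

To my knowledge, the only previous proof of Theorem 1 is the one in [1]. It extends the analysis of Goko, Makino, Miyazaki and Yokoi [2] for complete lists, and it treats the models separately.

- The marriage model is handled through the components of $M\cup N$.
- The uniform model uses a layering of residents and hospitals, further partitions of the layers, and a double count.
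- The general model distributes both scores among the residents and builds two injections and an auxiliary bipartite graph. It then finds a special matching in that graph by a nested case analysis and extends it to a maximum matching.

When all quotas equal $1$, the problem is to find a largest stable matching. There the factor $3/2$ is due to McDermid [3], with linear-time algorithms by Király [4] and Paluch [5]. Yokoi [6] and Csáji [7] give simple treatments of broad extensions by edge duplication. Those results concern cardinality and do not cover parts 2 and 3.

### What is new

We derive all three upper bounds from one lemma about paths (Lemma 4). None of the layerings, injections or auxiliary matchings above is needed. Parts 1 and 2 become special cases of the following inequality, which does not appear in [1, 2].

**Theorem 2.** *Let $U$ be the largest upper quota and $\lambda$ the smallest positive lower quota. For every output $M$ of Triple Proposal and every stable matching $N$,*
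$$s(N)\ \le\ s(M)+\frac1\lambda\Bigl\lfloor\frac{|M|}2\Bigr\rfloor\ \le\ \Bigl(1+\frac{U}{2\lambda}\Bigr)s(M).$$

If no lower quota is positive, all matchings have the same score and there is nothing to prove.

Several ingredients are inherited. The algorithm and the tight examples come from [1, 2], as does the idea of treating scores of at least $2$ separately. Lemma 3 is a variant of Lemmas 2 and 3 of [1], and is proved here directly from the algorithm. Excluding short augmenting paths is the idea behind [3, 4, 5], and path decomposition is standard in network flows [8]. No result from these works is assumed. The maximum-gap and hardness results of [1] are separate statements and are not treated here.

## 2. The algorithm

Start with the empty matching $M$. Each resident has a *working list*, initially her preference list, and a *state*, initially $0$. She is *fresh at $h$* as long as $h$ has never rejected her.

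While some unmatched resident $r$ has a nonempty working list and state at most $1$, she proposes to a hospital $h$ in the top tie of that list. If the tie contains hospitals to which she has never proposed, she chooses among those. Otherwise she chooses from the whole tie. In either case she takes one with the smallest lower quota.

Let $K=M(h)\cup\{r\}$. The hospital applies the first applicable rule below and keeps every member of $K$ that it does not reject.

1. If $|M(h)|<\ell(h)$, reject nobody.
2. If some member of $K$ is fresh at $h$, reject one such member.
3. If $|M(h)|<u(h)$, reject nobody.
4. Reject a lowest-ranked member of $K$. Here $h$ *ranks* residents by its preference and, within a tie, puts higher states first. The rejected resident deletes $h$ from her working list. If that list becomes empty, it is restored and her state increases by $1$.

All remaining choices are arbitrary.

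A hospital rejects a given resident at most once by rule 2, and at most once in each of states $0$ and $1$ by rule 4. So there are at most three proposals per acceptable pair, and the algorithm stops.

Call $h$ *deficient* if its load in the output is less than $\ell(h)$, and *sufficient* otherwise. These two words always refer to the output. We use four facts about a run.

**(F1)** *A deficient hospital never rejects anyone.* Loads never decrease, and a rejection requires load at least $\ell(h)$.

**(F2)** *After $h$ has used rule 3 or 4, it never holds a fresh resident.* It holds none at that moment. Any later fresh proposer is then the only fresh member of $K$, and rule 2 rejects her.

**(F3)** *After $h$ rejects $r$ by rule 4, it is always full, and everyone it holds ranks at least as high as $r$ did when she was rejected.* This holds just after the rejection. By (F2), $M(h)$ later changes only through rule 4, which discards a lowest-ranked candidate. A resident's state does not change while she is held.

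**(F4)** *A resident who ends unmatched was rejected by rule 4, while in state $1$, by every hospital acceptable to her.* This follows from the stopping condition.

If $r$ strictly prefers $h$ to her final assignment, she deleted $h$ at some time. By (F3), the pair $(r,h)$ does not block the output. Hence **the output is stable**.

From now on, $M$ is the output and $N$ is any stable matching. The upper bounds in Theorems 1 and 2 use the algorithm only through the next lemma.

**Lemma 3.** *Suppose that $N$ assigns $r$ to a deficient hospital $d$. Then:*

- **(a)** *$r$ is matched in $M$, say to $h$;*
- **(b)** *every resident of $N(h)$ is matched in $M$;*
- **(c)** *$h$ is full in $N$, or $|M(h)|\le\ell(h)\le\ell(d)$.*

*Proof.* By (F1), $r$ never deletes $d$. So she stays in state $0$ and ends at a hospital $h$ that she likes at least as much as $d$. This proves (a).

Suppose she is indifferent between $h$ and $d$, possibly with $h=d$. Before her last proposal she had not proposed to $d$, since $d$ would have kept her. By the proposal rule, her last proposal was therefore her first to $h$, and $\ell(h)\le\ell(d)$. She is thus still fresh at $h$ at the end. By (F2), $h$ never used rule 3 or 4. This gives $|M(h)|\le\ell(h)$, so (c) holds, and (b) follows from (F4).

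Suppose instead that she strictly prefers $h$ to $d$. Since $(r,h)$ does not block $N$, the hospital $h$ is full in $N$ and likes every $r'\in N(h)$ at least as much as $r$. So (c) holds. If such an $r'$ were unmatched in $M$, then by (F4) $h$ would have rejected her by rule 4 in state $1$. In that state she outranks $r$, whose state is $0$. This contradicts (F3), so (b) holds. ∎

## 3. Paths from $M$ to $N$

Form a directed multigraph on $H\cup\{\bot,\top\}$ in which each resident $r$ is an arc from $M(r)$ to $N(r)$. The tail is $\bot$ if she is unmatched in $M$, and the head is $\top$ if she is unmatched in $N$. No arc enters $\bot$ or leaves $\top$.

Remove directed cycles, including loops, until none remains. Then remove maximal directed paths one at a time until no arc remains. These paths are simple and arc-disjoint. When a path is removed, no remaining arc enters its first vertex or leaves its last vertex. Hence no vertex is both the start of one path and the end of another.

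Now turn $M$ into $N$ by moving residents along their arcs, first on the cycles and then one path at a time. A cycle changes no load. A path lowers the load at its start by one, raises the load at its end by one, and changes no other load. So the load of a hospital where paths start only falls, and **such a hospital is not full in $N$**. The load of a hospital where paths end only rises.

The *cost* of a path is the score lost at its start when it is processed. Its *reward* is the score gained at its end. Nothing is lost at $\bot$ or gained at $\top$. Thus
$$s(N)-s(M)=\sum_{\text{paths}}(\text{reward}-\text{cost}).\tag{1}$$

Call a path *free* if its cost is $0$, and *profitable* if its reward exceeds its cost. Since loads change monotonically, the definition of the score gives the following.

- A profitable path ends at a deficient hospital $d$ and has reward $1/\ell(d)$.
- A free path starts at $\bot$ or at a hospital $h$ with $|M(h)|>\ell(h)$.
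- A path that is not free starts at a hospital $h$ and has cost $1/\ell(h)$.

**Lemma 4.** *Every profitable path visits at least three hospitals. If it is also free, its first two hospitals are sufficient.*

*Proof.* Let $d$ be the deficient hospital at which the path ends.

Suppose the path starts at $\bot$. Its first hospital is sufficient by Lemma 3(a), so the path continues to a second hospital. That one is sufficient by Lemma 3(b). Hence $d$ is a third hospital.

Suppose the path is free and starts at a hospital $h$. Then $|M(h)|>\ell(h)$ and $h$ is not full in $N$. So $h$ is sufficient, and by Lemma 3(c) so is the next hospital. Again $d$ is a third hospital.

Suppose the path is not free and starts at $h$. Profitability means $\ell(h)>\ell(d)$. Since $h$ is not full in $N$, Lemma 3(c) excludes an arc from $h$ to $d$. So another hospital lies between them. ∎

## 4. The upper bounds

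Let $k$ be the number of profitable paths. By Lemma 4, each contains a segment $h\to h'\to h''$ on three distinct hospitals. Call the two residents of one such segment the path's *pair*. Both are matched in both matchings, and **in each matching they are at different hospitals**. The $k$ pairs are disjoint, so
$$k\le\lfloor |M|/2\rfloor\le m.\tag{2}$$

### Theorem 2 and parts 1 and 2 of Theorem 1

Every reward is at most $1/\lambda$, so (1) gives $s(N)\le s(M)+k/\lambda$. Every hospital $h$ contributes at least $|M(h)|/U$ to $s(M)$, so $|M|\le U s(M)$. Together with (2), these inequalities prove Theorem 2.

Taking $U=\lambda=1$ gives part 1 of Theorem 1. Taking $U=u$ and $\lambda=\ell$ gives part 2. ∎

### Part 3 of Theorem 1

If $k=0$, then $s(N)\le s(M)$ by (1). Assume $k\ge1$.

**Claim.** $s(M)\ge1+k/n$.

Suppose some hospital $x$ is sufficient. It contributes $1$ to $s(M)$. Each pair has a member outside $M(x)$, so the other hospitals hold at least $k$ residents in $M$. Since all quotas are at most $n$, they contribute at least $k/n$.

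Suppose instead that all hospitals are deficient. Then each resident $r$ matched in $M$ contributes exactly $1/\ell(M(r))\ge1/n$ to $s(M)$. By Lemma 3(c), every arc $h\to h'$ between hospitals satisfies
$$h\text{ is full in }N\quad\text{or}\quad\ell(h)\le\ell(h').\tag{3}$$
By Lemma 4 a profitable path is not free, so $\ell$ is smaller at its end than at its start. By (3), some hospital is therefore full in $N$. Among these hospitals choose $x$ with the largest lower quota.

Every $r\in N(x)$ is matched in $M$ by Lemma 3(a), and either alternative in (3) gives $\ell(M(r))\le\ell(x)$. So the $u(x)$ residents of $N(x)$ contribute at least $u(x)/\ell(x)\ge1$ to $s(M)$. Each pair has a member outside $N(x)$, and these members contribute at least $k/n$ more. The claim follows.

We now bound the ratio. If at least two hospitals are sufficient, then $s(M)\ge2$. Every reward is at most $1$, so (1) gives
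$$\frac{s(N)}{s(M)}\le1+\frac k2.$$
If at most one hospital is sufficient, then by Lemma 4 no profitable path is free. Each therefore costs at least $1/n$, and (1) and the claim give
$$\frac{s(N)}{s(M)}\le1+\frac{k(1-1/n)}{1+k/n}=\frac{1+k}{1+k/n}.$$
Both bounds are nondecreasing in $k$. By (2),
$$\frac{s(N)}{s(M)}\le\max\Bigl\{1+\frac m2,\ \frac{1+m}{1+m/n}\Bigr\}=\phi(n).$$
The last equality is immediate for $n\le2$. For $n\ge3$, the second term minus the first equals $\frac{m(n-m-2)}{2(n+m)}$, which is nonnegative. ∎

## 5. Tightness

For $n=1$ the factor $1$ is trivially attained. The other examples of [1] fit into one family.

There are three sets of residents $A,B,C$. The hospitals are $x$, $y$, and one hospital $z_a$ for each $a\in A$. The residents' lists are
$$a\in A:\ x\succ z_a,\qquad b\in B:\ x\succ y,\qquad c\in C:\ y.$$
They are restrictions of any master list that puts $x$ first. Hospital $x$ is indifferent among $A\cup B$, and $y$ prefers all of $B$ to all of $C$. The sizes and the quotas, written as [lower, upper], are as follows.

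| Case | Sizes of $A,B,C$ | $x$ | $y$ | $z_a$ | $s(M)$ | $s(N)$ |
|---|---|---|---|---|---|---|
| Marriage, and $n=2$ | $1,1,0$ | $[1,1]$ | $[0,1]$ | $[1,1]$ | $2$ | $3$ |
| Uniform | $u,u,u$ | $[\ell,u]$ | $[\ell,u]$ | $[\ell,u]$ | $2$ | $2+\theta$ |
| $n\ge3$ | $n-m,\,m,\,0$ | $[n-m,n-m]$ | $[n,n]$ | $[1,1]$ | $1+m/n$ | $1+m$ |

**The output $M$.** When $y$ uses rule 4, it has $u(y)+1>|B|$ candidates, so it rejects a member of $C$. Thus the members of $B$ never delete $y$. They stay in state $0$ and end matched.

When $x$ uses rule 4, it has $|A|+1$ candidates. One of them belongs to $B$ and is therefore lowest-ranked. Consider a run in which $x$ always rejects such a candidate under rule 4. No member of $A$ ever deletes $x$. So $A$ fills $x$, all of $B$ goes to $y$, and $C$ is unmatched.

**The matching $N$.** Fill $x$ with $B$ and $|A|-|B|$ members of $A$. Send each remaining $a\in A$ to $z_a$, and send $C$ to $y$. The only hospital that any resident prefers to her own is $x$, which is full and indifferent. So $N$ is stable.

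The scores are those in the table, and their ratios are $3/2$, $1+\theta/2$ and $\phi(n)$. This completes the proof of Theorem 1. ∎

## 6. A by-product for complete lists

Goko et al. [2] assume complete lists and $n<\sum_h u(h)$. Then no working list ever becomes empty, since by (F3) all hospitals would be full. So every resident ends matched, and Triple Proposal reduces to their algorithm Double Proposal. Their upper bounds $3/2$ and $\phi(n)$ are special cases of Theorem 1. Their sharper bound for the uniform model follows from the same paths.

**Corollary 5** ([2]). *In the uniform model under these assumptions,*
$$s(N)\le\frac{\theta^2+\theta-1}{2\theta-1}\,s(M).$$

*Proof.* We may assume $k\ge1$. All rewards and costs are $0$ or $1/\ell$, so every profitable path is free. It starts at a hospital, because no arc leaves $\bot$. In particular $u>\ell$.

Let $X$ be the set of first hospitals of the profitable paths, and $Y$ the set of their last sufficient hospitals. A hospital in $X$ has load greater than $\ell$ in $M$ and is not full in $N$. A hospital in $Y$ has an arc to a deficient hospital. By Lemma 3(c), $X$ and $Y$ are disjoint.

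At most $u-\ell$ free paths start at a given hospital, and at most $u$ arcs leave it. Hence
$$s(M)\ge|X|+|Y|\ge\frac{k}{u-\ell}+\frac ku.$$
Since $s(N)-s(M)\le k/\ell$, we obtain
$$\frac{s(N)}{s(M)}\le1+\frac{u(u-\ell)}{\ell(2u-\ell)}=\frac{\theta^2+\theta-1}{2\theta-1}.\qquad∎$$
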